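# Learning linear non-Gaussian models with arbitrary cycles from logarithmically many samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drton, Garrote-López, Nikov, Robeva and Wang gave a consistent algorithm for linear non-Gaussian models with disjoint cycles and generic parameters. We treat arbitrary directed graphs on $p$ nodes, without genericity, when $p$ may far exceed the sample size. For sub-Gaussian noise and fixed regularity constants, the whole distribution equivalence class can be recovered from $O(\beta^{-2}\log p)$ samples, where $\beta\ge p^{-O(1)}$ is the smallest nonzero standardized coefficient. This is optimal, and it does not depend on the sizes of the strong components. A polynomial-time algorithm attains the bound whenever each node has boundedly many parents inside its own strong component. For every graph, it attains the bound up to a polynomial in that number of parents.

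## 1. The problem and previous results

Let $G$ be a directed graph on $[p]$, $p\ge2$, with edge weights $\Lambda=(\lambda_{ja})$, no self-loops, and $I-\Lambda$ invertible. We observe $n$ independent copies of the solution $X$ of
$$X_a=\sum_j\lambda_{ja}X_j+\sigma_aZ_a ,$$
where $\sigma_a>0$ and the $Z_a$ are independent with mean 0 and variance 1. Put
$$W=\operatorname{diag}(\sigma)^{-1}(I-\Lambda^T),\qquad A=W^{-1},\qquad \Sigma=\operatorname{Cov}(X)=AA^T,$$
so that $Z=WX$. Let $w_1,\dots,w_p$ be the rows of $W$. Let $s$ be one plus the maximum in-degree, and let $\beta$ be the smallest nonzero $|W_{aj}|$.

The graphs distribution equivalent to $G$ correspond exactly to the row permutations of $W$ with no zero on the diagonal [1, 2]. The unordered list of row supports therefore determines the equivalence class, and a member is found by bipartite matching [3].

The best previous guarantees known to me are the following.

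- **Disjoint cycles.** Drton et al. [1] recover the equivalence class of a cycle-disjoint graph from second and third moments, for generic parameters. They prove consistency but no finite-sample bound.
- **Arbitrary cycles, polynomially many samples.** Independent component analysis (ICA) applies to all graphs [2] and has provable polynomial-time implementations [4]. Madaleno, Pereira and Markham [5] use ICA to recover the condensation, meaning the strong components and the edges between them. These sample bounds are polynomial in $p$.
- **Small strong components.** Oh, Han and Park [6] recover the condensation, though not the edges inside components. Let $s_{\max}$ be the largest component size and $d_B$ the largest number of external parents of a component. Their sample bound is of order $s_{\max}\log(ep/s_{\max})+d_B\log(ep/d_B)$, times inverse squared separation margins. Their search examines $p^{O(s_{\max}+d_B)}$ candidates.
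- **No cycles.** Wang and Drton [7] prove high-dimensional consistency. Oh, Han and Park [8] obtain sample complexity $\Theta(d\log(p/d))$ for in-degree $d$.

Consider a strongly connected graph with in- and out-degrees at most 3, weights $\pm0.2$, all $\sigma_a=0.4$, and uniform noise. None of these results gives a sample bound below order $p$. We recover its equivalence class from $O(\log p)$ samples in polynomial time.

## 2. Results

Fix $\Gamma\ge2$ and an integer $r\ge3$. Write $\kappa_q$ for the $q$-th cumulant.

- **(A1)** $\Sigma_{jj}\le1$ for all $j$, and $\Sigma\succeq\Gamma^{-2}I$.
- **(A2)** For all $a$, $\mathbb E\exp(Z_a^2/\Gamma^2)\le2$ and $\max_{3\le q\le r}|\kappa_q(Z_a)|\ge1/\Gamma$.
- **(A3)** Every two rows of $W$ contain a $2\times2$ minor of absolute value at least $1/\Gamma$.

After rescaling $X$, every model with sub-Gaussian, non-Gaussian noise satisfies these conditions for some $\Gamma$ and $r$. We do not assume skewness, faithfulness, stability, or a bound on the largest eigenvalue of $\Sigma$.

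Let $0<\delta<1/2$ and $L=\log(np/\delta)$. Constants $C$ depend only on $r$.

**Theorem 1.** Assume (A1), (A2) and $n\ge\Gamma^CsL$. There is an estimator, using only the data and $\Gamma,r,\delta$, whose output $\hat w_1,\dots,\hat w_p$ satisfies the following with probability at least $1-\delta$, after reordering and changing signs.

- (a) $\|\hat w_a-w_a\|_2\le\Gamma^C\sqrt{sL/n}$ for all $a$.
- (b) If also $n\ge\Gamma^C\beta^{-2}L$, then $\operatorname{supp}\hat w_a=\operatorname{supp}w_a$ for all $a$.

If (A3) also holds, a randomized polynomial-time algorithm has these guarantees.

Here polynomial time means $(np)^{O(1)}$ real operations, convex quadratic programs and symmetric eigenvalue problems, each of size $O(p)$. The exponent is absolute.

Condition (A3) is often automatic. Let $s_0\le s$ be one plus the maximum number of parents that a node has inside its own strong component. Thus $s_0=1$ for acyclic graphs and $s_0\le2$ for cycle-disjoint graphs.

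**Proposition 2.** Under (A1), every two rows of $W$ contain a minor of absolute value at least $s_0^{-2}$.

**Corollary 3.** Under (A1) and (A2), the equivalence class of $G$ can be recovered with probability at least $1-\delta$:

1. in polynomial time, given $s_0$, if $n\ge(\Gamma s_0)^C\beta^{-2}L$;
2. in polynomial time if $n\ge\Gamma^C\beta^{-2}L$, provided $\sigma_a\le\Gamma$ and $|1-\lambda_{ab}\lambda_{ba}|\ge1/\Gamma$ for all $a\ne b$;
3. by exhaustive search if $n\ge\Gamma^C\beta^{-2}L$.

*Proof.* Since $W^TW=\Sigma^{-1}$, we have $\|W\|\le\Gamma$, and hence $s\le\Gamma^2\beta^{-2}$. Apply Theorem 1. For part 1, replace $\Gamma$ by $\Gamma s_0^2$. For part 2, replace it by $\Gamma^3$, since the principal minor on $\{a,b\}$ equals $(1-\lambda_{ab}\lambda_{ba})/(\sigma_a\sigma_b)$. ∎

A standard Fano argument, as in [6], gives matching lower bounds.

**Proposition 4.** Consider acyclic models satisfying (A1)–(A3) with $\Gamma=4$ and $r=3$.

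- (a) Let $p\ge6$ and $0<\beta\le2$. Recovering $G$ with probability at least $1/2$ in all models with this $\beta$ requires $n\ge\beta^{-2}\log((p-1)/4)$.
- (b) Let $1\le d\le(p-1)/8$ and $n\ge d\log(p/d)$. For every estimator there is a model of in-degree $d$ in which the largest row error is at least $c\sqrt{d\log(p/d)/n}$ with probability at least $c$. Here $c>0$ is absolute.

So for fixed $\Gamma\ge4$, $r$ and $\delta$, and $p^{-O(1)}\le\beta\le2$, the minimax sample complexity over **all** directed graphs is $\Theta(\beta^{-2}\log p)$. The rate in Theorem 1(a) is optimal when $2\le s\le p^{1-\Omega(1)}$ and $n\le p^{O(1)}$.

This is consistent with the lower bound $s_{\max}\log(ep/s_{\max})$ of [6], whose hard instances have weights of order $s_{\max}^{-1/2}$. Under (A1) and (A2), component size has no cost beyond that of weak edges.

**Limitations.** We need sub-Gaussian noise, whereas [1] needs only finite moments. We exclude the single Gaussian noise term allowed in [6]. The exponent $C$ is large and not optimized. I do not know whether the bound in Corollary 3(3) is always attainable in polynomial time.

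**Method and credit.** We use weighted covariance matrices for which the $w_a$ are exact generalized eigenvectors. They are a version of the characteristic-function Hessians of Yeredor [9] and Goyal, Vempala and Xiao [4], built from sums and differences as in the Kac–Bernstein theorem. Separating eigenvalues by a random frequency also comes from [4]. The main new step is to do this locally, with gaps independent of $p$ and $s$, so that one convex program finds a row. We also adapt the approximate inverse of Javanmard and Montanari [10], the Dantzig constraint [11], and forward–backward selection [12].

## 3. Tools

### Notation

For $u\in\mathbb R^p$ put $y(u)=A^Tu$ and $\|u\|_\Sigma=(u^T\Sigma u)^{1/2}=\|y(u)\|_2$. Then
$$u^TX=y(u)^TZ,\qquad u=\sum_cy_c(u)w_c,\qquad y_c(u)=w_c^T\Sigma u .$$
By (A1),
$$\|u\|_2\le\Gamma\|u\|_\Sigma,\qquad \|u\|_\Sigma\le\|u\|_1,\qquad \|w_c\|_1\le\Gamma\sqrt s.$$

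Set $\varepsilon_0=1/\Gamma$ and $\varepsilon_{i+1}=\varepsilon_i^m$ for $0\le i\le7$, where $m=m(r)$ is large. The symbol $P_i$ denotes a positive quantity at most $\varepsilon_i^{-C}$, with $C$ depending on $r$ but **not on $m$**. It may change from line to line. For each fixed $c>0$, taking $m$ large gives $P_i\varepsilon_{i+1}^c\le\varepsilon_i^{10}$. We use this finitely many times without comment.

Put $\nu=\sqrt{L/n}$. Our sample size assumption is $s\nu^2\le\varepsilon_8$. Define
$$k=\lfloor\varepsilon_7^2/\nu^2\rfloor,\qquad N(u)=\big(\|u\|_\Sigma^2+\|u\|_1^2/k\big)^{1/2}.$$
Then $N$ is a norm, $\nu\sqrt k\le\varepsilon_7$, $s/k\le\varepsilon_7^2$ and $N(w_c)\le\sqrt2$.

### Probes

Let $X,X',X'',X'''$ be independent copies, and put $V=(X-X')/\sqrt2$ and $\zeta=WV$. A *probe* is a pair $(z,\vartheta)\in\mathbb R^p\times\mathbb R$. It defines
$$f=\tfrac12\big[\cos(z^T(X+X')-\vartheta)-\cos(z^T(X''+X''')-\vartheta)\big],\qquad H=\mathbb E[fVV^T].$$
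The *standard probes of $u$* are the $4r$ pairs $(i\varepsilon_1u,\,j\pi/2)$ with $1\le i\le r$ and $0\le j\le3$.

**Lemma 5.** We have $H=ADA^T$ with $D=\operatorname{diag}(D_c)$ and $|D_c|\le1$. There is also $t_*=1/P_0\le1/2$ such that the following hold.

- (a) If $\|z\|_\Sigma\le t_*$, then $|D_c|\le P_0|y_c(z)|$.
- (b) If $\|u\|_\Sigma\le4\Gamma$, its standard probes have $\|z\|_\Sigma\le t_*$. If also $|y_c(u)|\ge\eta$ with $0<\eta\le1$, one of them has $D_c\ge(\varepsilon_1\eta/2)^r/(4\Gamma)$.
- (c) Let $z$ be random with $\|z\|_\Sigma\le t_*$, and let $\vartheta$ be independent and uniform on $[0,2\pi]$. If $y_c(z)$ has density at most $M$, then $\Pr(|D_c|\le x)\le P_0Mx^{1/(r+1)}$. If $(y_b(z),y_c(z))$ has joint density at most $M$, the same bound holds for $D_b-D_c$.

*Proof.* We have $D=\mathbb E[f\zeta\zeta^T]$. Swapping $Z_c$ and $Z_c'$ preserves the joint law and $f$, and changes the sign of $\zeta_c$ alone. So $D$ is diagonal. Since $|f|\le1$, we have $|D_c|\le1$.

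Let $\varphi_c$ be the characteristic function of $Z_c$. On $[-1,1]$ we have $|\varphi_c-1|\le1/2$, and by (A2) the derivatives of $\log\varphi_c$ of order at most $r+1$ are bounded by $P_0$. Put $h_c=-1-(\log\varphi_c)''$. Expanding the square gives
$$\mathbb E\big[e^{\mathrm it(Z_c+Z_c')}(\zeta_c^2-1)\big]=\varphi_c(t)^2h_c(t).$$
Thus, for $y=y(z)$ with $\|y\|_2\le1/2$,
$$D_c=\tfrac12\operatorname{Re}\big(e^{-\mathrm i\vartheta}\,\Phi\,h_c(y_c)\big),\qquad \Phi=\mathbb Ee^{\mathrm iy^T(Z+Z')},\qquad \tfrac34\le|\Phi|\le1. \tag{1}$$
Since $h_c(0)=0$, part (a) follows.

By (A2), $|h_c^{(\ell)}(0)|=|\kappa_{\ell+2}(Z_c)|\ge1/\Gamma$ for some $1\le\ell\le r-2$, and this derivative is real or purely imaginary. So for a suitable $t_*=1/P_0$, the real or imaginary part $F$ of $h_c$ has $|F^{(\ell)}|\ge1/(2\Gamma)$ on $[-t_*,t_*]$.

Take $\ell+1$ points $t_i$ of this interval, pairwise at least $\eta$ apart, where $\eta\le1$. By the mean value theorem, the divided difference of $F$ at these points has absolute value at least $1/(2\Gamma\ell!)$. For every constant $b$, it is also at most $2^\ell\max_i|F(t_i)-b|/(\ell!\eta^\ell)$. Consequently, for every $\omega\in\mathbb C$, the set
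$$\{t\in[-t_*,t_*]:|h_c(t)-\omega|\le(\eta/2)^r/\Gamma\} \tag{2}$$
contains no $r$ points pairwise at least $\eta$ apart. In particular it has measure at most $2r\eta$.

For (b), note that $4\Gamma r\varepsilon_1\le t_*$. Apply the statement about (2), with spacing $\varepsilon_1\eta$, to the points $i\varepsilon_1y_c(u)$. The best of the four phases loses at most a factor $\sqrt2$ in (1).

For (c), take $\omega=0$ or $\omega=h_b(y_b)$. By Fubini, $y_c$ lies in (2) with probability at most $2r\eta M$. Given $z$, the cosine of the phase in (1) has absolute value below $\eta$ with probability at most $\eta$. Outside these events, the quantity of interest exceeds $\frac38\eta(\eta/2)^r/\Gamma$ in absolute value. Set this equal to $x$, and note that $M\ge1$. If the resulting $\eta$ exceeds 1, the bound is trivial. ∎

### Concentration

Split the data into four batches, each of $\lfloor n/16\rfloor$ quadruples. Step $i$ of the algorithm uses batch $i$. Let $\hat\Sigma$ and $\hat H$ be the averages of $VV^T$ and $fVV^T$ over the current batch. Write $E$ for $\hat\Sigma-\Sigma$ or $\hat H-H$.

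For fixed $u,v$ and a fixed probe, $f\,(u^TV)(v^TV)$ has sub-exponential norm at most $P_0\|u\|_\Sigma\|v\|_\Sigma$. The same holds with $f$ replaced by 1. Bernstein's inequality and a $1/4$-net [13] therefore give the following. For a fixed subspace of dimension at most $t$, with probability at least $1-2e^{-t}$,
$$|v^TEu|\le P_0\big(\sqrt{t/n}+t/n\big)\|u\|_\Sigma\|v\|_\Sigma\quad\text{throughout the subspace.} \tag{3}$$

The polynomial-time algorithm forms at most $(np)^2$ matrices, each from a probe independent of the current batch.

**Lemma 6.** With probability at least $1-\delta/4$, all these matrices satisfy:

- **(C1)** $\|Ew_c\|_\infty\le P_0\nu$ for all $c$;
- **(C2)** $|v^TEu|\le P_0\nu\sqrt q\,\|u\|_\Sigma\|v\|_\Sigma$ for all $q\le\nu^{-2}$ and all $q$-sparse $u,v$;
- **(C3)** $|v^TEu|\le P_0\varepsilon_7N(u)N(v)$ for all $u,v$.

*Proof.* For (C1), apply (3) to $\operatorname{span}(e_l,w_c)$ with $t=CL$. For (C2), apply it to the coordinate subspaces of dimension at most $2q$ with $t=CqL$. Take union bounds.

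For (C3), we use Maurey's sampling argument. Let $\tilde u$ be the average of $k$ independent vectors, each equal to $\|u\|_1\operatorname{sgn}(u_l)e_l$ with probability $|u_l|/\|u\|_1$. Then $\tilde u$ is $k$-sparse, $\mathbb E\tilde u=u$, and $\mathbb E\|\tilde u\|_\Sigma^2\le N(u)^2$. Construct $\tilde v$ independently, apply (C2) to $\tilde v^TE\tilde u$, and take expectations. ∎

We work on this event. In particular $\hat\Sigma_{ll}\le2$, and the computable function
$$B(u)=u^T\hat\Sigma u+\|u\|_1^2/k$$
satisfies $N(u)^2/2\le B(u)\le2N(u)^2$.

## 4. Finding every row approximately

Assume (A3). In this section we compute vectors $u^1,\dots,u^p$ that satisfy, up to order and signs,
$$\|u^a-w_a\|_\Sigma\le P_0\varepsilon_6,\qquad N(u^a)\le P_0. \tag{4}$$

Call an entry of $W$ *large* if its absolute value is at least $\Gamma^{-3}$. Rows and columns of $W$ have norm at most $\Gamma$. By Hadamard's inequality, each row and each column of a submatrix supplied by (A3) contains a large entry. In particular, every row of $W$ has a large entry.

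For the analysis, put $J_j=\{c:|W_{cj}|\ge\varepsilon_3\}$. Then $|J_j|\le P_3$.

### Step 1: approximate the columns of $\Sigma^{-1}$

*For each $j$, let $\theta^j$ minimize $B(u)-2u_j$.*

We claim that
$$N(\theta^j)\le4\Gamma,\qquad |y_c(\theta^j)-W_{cj}|\le P_0\varepsilon_7\quad\text{for all }c. \tag{5}$$
Comparison with $u=0$ gives $N(\theta^j)^2/2\le2\theta^j_j\le2\Gamma N(\theta^j)$, which is the first bound. The optimality condition gives
$$\|\hat\Sigma\theta^j-e_j\|_\infty\le\|\theta^j\|_1/k\le4\Gamma/\sqrt k.$$
Since $y_c(\theta^j)-W_{cj}=w_c^T(\Sigma\theta^j-e_j)$, the second bound follows from (C3) and $\|w_c\|_1\le\Gamma\sqrt s$.

### Step 2: find a small set of relevant columns

*Let $U_j$ be the set of $l$ such that $\max_{B(u)\le1}u^T\hat H\theta^l\ge\varepsilon_4$ for some standard probe of $\theta^j$.*

**Lemma 7.** We have $|U_j|\le P_4$. If $W_{cl}$ is large for some $c\in J_j$, then $l\in U_j$.

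*Proof.* Suppose $c\in J_j$ and $W_{cl}$ is large. By (5) and Lemma 5(b), some standard probe has $D_c\ge1/P_3$. Taking $u=\pm w_c/2$ shows that the maximum is at least $\frac12D_c|y_c(\theta^l)|-P_0\varepsilon_7\ge\varepsilon_4$.

For the size bound, each standard probe has $\|D\|_F\le P_0$ by Lemma 5(a). By (5) and (C3), the maximum is at most $\sqrt2\|DWe_l\|_2+P_0\varepsilon_7$. Since $\sum_l\|DWe_l\|_2^2\le\Gamma^2\|D\|_F^2$, each probe contributes at most $P_0/\varepsilon_4^2$ indices. ∎

### Step 3: isolate the rows

*For each $j$, run $\lceil10L\rceil$ independent trials. In each, draw $t\in[\varepsilon_1,2\varepsilon_1]$, $g_l\in[-1,1]$ and $\vartheta\in[0,2\pi]$ independently and uniformly. Use the probe $(z,\vartheta)$ with*
$$z=t\theta^j+\varepsilon_5\sum_{l\in U_j}g_l\theta^l .$$
*For each $\mu\in n^{-1}\mathbb Z$ with $\varepsilon_2\le|\mu|\le1$, record one solution, if there is one, of*
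$$u_j=1,\qquad B(u)\le\Gamma^8,\qquad\|(\hat H-\mu\hat\Sigma)u\|_\infty\le\nu/\varepsilon_1. \tag{6}$$

By (5) and Lemma 7, $\|z\|_\Sigma\le t_*$, and $|y_c(z)|\le\varepsilon_3$ for $c\notin J_j$. Hence
$$|D_c|\le\varepsilon_2/2\quad\text{for }c\notin J_j. \tag{7}$$
Call a trial *good* if

- $|D_c|\ge2\varepsilon_2$ whenever $W_{cj}$ is large, and
- $|D_b-D_c|\ge2\varepsilon_6$ for all distinct $b,c\in J_j$.

**Lemma 8.** Given the first two batches, a trial is good with probability at least $0.9$.

*Proof.* Column $j$ has at most $\Gamma^8$ large entries. For each, the randomness of $t$ gives $y_c(z)$ a density at most $P_1$. By Lemma 5(c), the first condition fails with probability at most $P_1\varepsilon_2^{1/(r+1)}$.

For distinct $b,c\in J_j$, let $l,l'$ be the columns supplied by (A3). Both lie in $U_j$ by Lemma 7. By (5), the affine map $(g_l,g_{l'})\mapsto(y_b(z),y_c(z))$ has determinant of absolute value at least $\varepsilon_5^2/(2\Gamma)$. So this pair has density at most $P_5$. A union bound over pairs shows that the second condition fails with probability at most $P_5\varepsilon_6^{1/(r+1)}$. ∎

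By Hoeffding's inequality, with probability at least $1-\delta/4$, more than half of the trials are good for every $j$.

**Lemma 9.** In a good trial, every recorded $u$ satisfies $\|u-w_c/W_{cj}\|_\Sigma\le\varepsilon_6$ for some $c\in J_j$. Every $c$ for which $W_{cj}$ is large occurs in this way.

*Proof.* Let $u$ solve (6), and write $y=y(u)$. Then $N(u)\le P_0$. Put $\chi_c=\operatorname{sgn}(\mu-D_c)$ if $|\mu-D_c|\ge\varepsilon_6$, and $\chi_c=0$ otherwise. By (7), $\chi_c=\operatorname{sgn}\mu$ outside $J_j$. Therefore the vector
$$v=\sum_c\chi_cy_cw_c=(\operatorname{sgn}\mu)\,u+\sum_{c\in J_j}(\chi_c-\operatorname{sgn}\mu)\,y_cw_c$$
has $N(v)\le P_3$. By (6), (C3) and $\|v\|_1\le\sqrt k\,N(v)$,
$$\varepsilon_6\sum_{c:\,\chi_c\ne0}y_c^2\le v^T(\mu\Sigma-H)u\le\|v\|_1\nu/\varepsilon_1+P_0\varepsilon_7N(u)N(v)\le P_3\varepsilon_7\le\varepsilon_6^5 .$$
Since $u_j=1$, we have $\|y\|_2\ge1/\Gamma$, so some $\chi_c$ vanishes. This $c$ lies in $J_j$, and it is unique because the trial is good. Hence $\|u-y_cw_c\|_\Sigma\le\varepsilon_6^2$. Taking coordinate $j$ gives $|1-y_cW_{cj}|\le\Gamma\varepsilon_6^2$. Since $|W_{cj}|\ge\varepsilon_3$, the first claim follows.

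Now let $W_{cj}$ be large, and let $\mu$ be the grid point nearest to $D_c$. We have $(H-\mu\Sigma)w_c=(D_c-\mu)Ae_c$, and all entries of $A$ are at most 1 in absolute value. By (C1), $w_c/W_{cj}$ solves (6). So a solution is recorded for this $\mu$, and its associated index is $c$. ∎

*Keep a recorded $u$ if more than half of the trials for the same $j$ recorded some $u'$ with $\|u-u'\|_{\hat\Sigma}\le3\varepsilon_6$. Scale the kept vectors to have $\|u\|_{\hat\Sigma}=1$ and pool them over $j$. Choose a maximal subfamily with pairwise $|u^T\hat\Sigma u'|\le1/2$.*

By (C3), empirical and true squared distances between recorded vectors differ by at most $\varepsilon_6^2$. Any majority of the trials contains a good trial, so every kept vector is within $5\varepsilon_6$ of some $w_c/W_{cj}$. Conversely, if $W_{cj}$ is large, its approximations from good trials are kept.

After scaling, each kept vector is therefore within $P_0\varepsilon_6$ of some $\pm w_c$ and has $N(u)\le P_0$, and every row occurs. The rows are $\Sigma$-orthonormal, so the maximal subfamily contains exactly one vector per row. This proves (4).

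## 5. Step 4: optimal error and exact supports

This section uses (4) but not (A3). Fix $a$, and write $u=u^a$, $w=w_a$, $S=\operatorname{supp}w$ and $\tau=\nu/\varepsilon_3$.

### The algorithm

First sparsify $u$. Use the sampling in Lemma 6 with $k'=\lceil k/\varepsilon_6^2\rceil$ terms, derandomized by conditional expectations. This gives a $k'$-sparse $\tilde u$ with
$$\|\tilde u\|_1\le\|u\|_1,\qquad\|\tilde u-u\|_{\hat\Sigma}^2\le2\|u\|_1^2/k'\le P_0\varepsilon_6^2.$$
Thus $B(\tilde u-u)\le P_0$, and (C3) and (4) give $\|\tilde u-w\|_\Sigma\le P_0\varepsilon_6$. Put $T_0=\operatorname{supp}\tilde u$.

For a standard probe of $u$, define
$$\rho(T)=\max_{v\ne0,\ \operatorname{supp}v\subseteq T}\frac{v^T\hat Hv}{v^T\hat\Sigma v},\qquad\rho(\emptyset)=-1,\qquad\Psi(T)=\rho(T)-2\tau^2|T|.$$

*Choose the standard probe that maximizes $\rho(T_0)$. Starting from $T_0$, add or delete one index as long as this increases $\Psi$ by more than $\tau^2$. At the final set $T$, output a maximizer $\hat w$ of the quotient, scaled so that $\|\hat w\|_{\hat\Sigma}=1$.*

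The algorithm aborts if it did not receive exactly $p$ vectors, meets a singular $\hat\Sigma_{TT}$, or makes more than $n$ moves.

### Properties of the final set

On $\tau^{-2}$-sparse vectors, the relative error in (C2) is at most $P_0\varepsilon_3$. Also $\tau^2k'$ and $\tau^2s$ are at most $\varepsilon_6$.

By (4) and Lemma 5, every standard probe has $|D_c|\le P_0\varepsilon_6$ for $c\ne a$, and one of them has $D_a\ge1/P_1$. Testing the quotient at $\tilde u$ gives
$$\Psi(T_0)\ge1/P_1-P_0\varepsilon_3\ge\varepsilon_2.$$
Since $|f|\le1$, we have $\rho\le1$. So every visited set has $\rho\ge\varepsilon_2$ and size at most $\tau^{-2}/2$, and there are at most $\tau^{-2}\le n$ moves. The algorithm does not abort, and all vectors below are $\tau^{-2}$-sparse.

Write $Q_\mu=\mu\hat\Sigma-\hat H$. For sparse $v$ with $y_a(v)=0$, and $\varepsilon_2\le\mu\le1$,
$$v^TQ_\mu v\ge(\mu-P_0\varepsilon_6-P_0\varepsilon_3)\|v\|_\Sigma^2\ge\tfrac12\varepsilon_2\|v\|_\Sigma^2. \tag{8}$$

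Put $\hat\mu=\rho(T)$ and $Q=Q_{\hat\mu}$. We claim that
$$(Q\hat w)_l=0\ \text{ and }\ |\hat w_l|\ge\tau/3\quad(l\in T),\qquad\quad|(Q\hat w)_l|\le5\tau\quad(l\notin T). \tag{9}$$

The first statement is the eigenvector equation. For $l\in T$, put $v=\hat w-\hat w_le_l$. Deleting $l$ lowers $\rho$ by at least $\tau^2$, and $|Q_{ll}|\le4$. Therefore
$$4\hat w_l^2\ge v^TQv\ge\tau^2\|v\|_{\hat\Sigma}^2 .$$
Since $\|v\|_{\hat\Sigma}\ge1-\sqrt2|\hat w_l|$, we get $|\hat w_l|\ge\tau/3$.

For $l\notin T$, adding $l$ raises $\rho$ by at most $3\tau^2$. So $Q'=Q+3\tau^2\hat\Sigma$ is positive semidefinite on $T\cup\{l\}$. Cauchy–Schwarz gives $|(Q'\hat w)_l|^2\le Q'_{ll}\,\hat w^TQ'\hat w\le15\tau^2$. Since $|(\hat\Sigma\hat w)_l|\le\sqrt2$, the last statement of (9) follows.

### Proof of Theorem 1(a)

Choose the sign of $\hat w$ so that $\hat w=\alpha w+x$, with $0\le\alpha\le2$ and $y_a(x)=0$. By Lemma 5, $x^T(\hat\mu\Sigma-H)w=0$. So (C1) gives $|x^TQw|\le P_0\nu\|x\|_1$.

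The vector $x$ is supported on $S\cup T$. On $T\setminus S$ we have $x_l=\hat w_l$, and hence $|x_l|\le3x_l^2/\tau$. By (8) and (9),
$$\tfrac12\varepsilon_2\|x\|_\Sigma^2\le x^TQ\hat w-\alpha x^TQw\le5\tau\sqrt s\|x\|_2+P_0\nu\big(\sqrt s\|x\|_2+3\|x\|_2^2/\tau\big).$$
Since $\nu/\tau=\varepsilon_3$, the last term can be absorbed on the left. Thus $\|x\|_\Sigma\le P_2\tau\sqrt s$.

It follows that $|T\setminus S|\le9\|x\|_2^2/\tau^2\le P_2s$. Applying (C2) to $\hat w$ gives
$$\big|\alpha^2+\|x\|_\Sigma^2-1\big|\le P_2\nu\sqrt s.$$
Therefore $\alpha\ge1/2$ and $\|\hat w-w\|_2\le P_3\nu\sqrt s$. ∎

### Proof of Theorem 1(b)

We compare $\hat w$ with an oracle vector supported on $S$. Let
$$\mathcal L=\{v:\operatorname{supp}v\subseteq S,\ y_a(v)=0\},\qquad\bar e_l=e_l-y_a(e_l)w.$$
Then $\|\bar e_l\|_\Sigma\le1$, and $\bar e_l\in\mathcal L$ for $l\in S$. For $\mu\in n^{-1}\mathbb Z\cap[\varepsilon_2,1]$, inequality (8) gives a unique $x_\mu\in\mathcal L$ such that
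$$v^TQ_\mu(w+x_\mu)=0\quad\text{for all }v\in\mathcal L. \tag{10}$$

**Lemma 10.** Outside a further event of probability at most $\delta/4$, for all $a$, all standard probes of $u^a$, all such $\mu$ and all $l$,
$$|(x_\mu)_l|\le P_2\nu,\qquad|\bar e_l^TQ_\mu(w+x_\mu)|\le P_2\nu .$$

*Proof.* Condition on the earlier steps, and fix $a$, the probe, $\mu$ and $l$. Define $\xi,\pi\in\mathcal L$ by
$$\xi^TQ_\mu v=v_l,\qquad\pi^TQ_\mu v=\bar e_l^TQ_\mu v\qquad\text{for all }v\in\mathcal L.$$
Set them to zero if the form is singular on $\mathcal L$. On the event of Lemma 6, (8) gives $\|\xi\|_\Sigma,\|\pi\|_\Sigma\le P_2$. By (10),
$$(x_\mu)_l=-\xi^TQ_\mu w,\qquad\bar e_l^TQ_\mu(w+x_\mu)=(\bar e_l-\pi)^TQ_\mu w.$$
It therefore suffices to prove, for $v\in\{\xi,\bar e_l-\pi\}$, that
$$|v^TQ_\mu w|\le P_0\nu\|v\|_\Sigma \tag{11}$$
fails with probability at most $e^{-CL}$, for a large $C$. A union bound then finishes the proof.

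Both choices of $v$ lie in the fixed space $\mathcal L'=\mathcal L+\mathbb R\bar e_l$, of dimension at most $s$. If $s\le L$, apply (3) to $\mathcal L'+\mathbb Rw$ with $t=CL$. This gives (11), because $v^T(\mu\Sigma-H)w=0$.

Suppose $s>L$. Index the quadruples of the batch by $i$. Then $v^TQ_\mu w$ is the average of $(\mu-f_i)\,\zeta_{ia}\,v^TV_i$. The vector $v$ and the numbers $v^TV_i$ depend only on the $f_i$ and on the $\zeta_{ic}$ with $c\ne a$. Swapping $Z_a$ and $Z_a'$ in one quadruple preserves all of these and the joint law, and changes the sign of that $\zeta_{ia}$. We may therefore insert independent random signs. Hoeffding's inequality gives, with failure probability at most $e^{-CL}$,
$$|v^TQ_\mu w|\le\frac{P_0\sqrt L}{n}\Big(\sum_i\zeta_{ia}^2(v^TV_i)^2\Big)^{1/2}.$$

The variables $\zeta_{ia}$ are independent of the $\zeta_{ic}$ with $c\ne a$. Condition on the former. Bernstein's inequality and a $1/2$-net of $\mathcal L'$ give, with failure probability at most $e^{-Cs}\le e^{-CL}$,
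$$\sum_i\zeta_{ia}^2(v^TV_i)^2\le P_0\Big(\sum_i\zeta_{ia}^2+s\max_i\zeta_{ia}^2\Big)\|v\|_\Sigma^2\quad\text{for all }v\in\mathcal L'.$$
Finally, $\sum_i\zeta_{ia}^2\le P_0n$ and $\max_i\zeta_{ia}^2\le P_0L$, with failure probability at most $e^{-CL}$. Since $sL\le n$, (11) follows. ∎

Assume now that $\beta\ge\nu/\varepsilon_4$. Round $\hat\mu$ up to a grid point $\mu$, and put
$$\Delta=\hat w-\alpha(w+x_\mu).$$
By (9) and Lemma 10,
$$|\Delta_l|\ge\beta/4\ge\tau/3\ \text{ on }S\setminus T,\qquad|\Delta_l|\ge\tau/3\ \text{ on }T\setminus S. \tag{12}$$
Since $y_a(\Delta)=0$, we have $\Delta=\sum_l\Delta_l\bar e_l$. Using (8)–(10), Lemma 10 and then (12),
$$\begin{aligned}
\tfrac12\varepsilon_2\|\Delta\|_\Sigma^2
&\le\Delta^TQ\hat w+(\mu-\hat\mu)\Delta^T\hat\Sigma\hat w-\alpha\sum_{l\in T\setminus S}\Delta_l\,\bar e_l^TQ_\mu(w+x_\mu)\\
&\le5\tau\|\Delta_{S\setminus T}\|_1+2\|\Delta\|_\Sigma/n+P_2\nu\|\Delta_{T\setminus S}\|_1\\
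&\le(20\tau/\beta+P_2\nu/\tau)\|\Delta\|_2^2+2\|\Delta\|_\Sigma/n .
\end{aligned}$$
The coefficient in parentheses is at most $P_2\varepsilon_3$, so that term can be absorbed on the left. Hence $\|\Delta\|_2\le P_2/n<\tau/3$. By (12), $T=S$, and by (9), $\operatorname{supp}\hat w=S$. ∎

The total failure probability is less than $\delta$.

**Running time.** Each optimization in Steps 1–3 is a convex quadratic program after introducing variables for the $|u_l|$. In Step 2, use the identity
$$\Big(\max_{B(u)\le1}u^Tb\Big)^2=\max_u\big(2u^Tb-B(u)\big).$$
In Step 3, minimize $B$ subject to the linear constraints of (6). There are $O(rp^2+npL)$ such programs. Step 4 solves $O(np^2)$ eigenvalue problems. Since $r,L\le n$, this proves Theorem 1 under (A3).

## 6. Removing (A3) by exhaustive search

To finish the proof of Theorem 1, it suffices to obtain (4) without (A3).

Put $\bar s=\lfloor\varepsilon_8/\nu^2\rfloor$, so that $s\le\bar s\le k$. Let $\mathcal N$ be the set of $\bar s$-sparse vectors with entries in $n^{-2}\mathbb Z\cap[-\Gamma,\Gamma]$. Then $|\mathcal N|\le e^{C\bar sL}$. Use the first batch. By (3) and a union bound, with probability at least $1-\delta/4$, (C2) holds with $q=\bar s$ for $\hat\Sigma$ and for all standard probes of all $u\in\mathcal N$. The relative error is at most $P_0\sqrt{\varepsilon_8}$.

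*Keep $u\in\mathcal N$ if $|\|u\|_{\hat\Sigma}^2-1|\le\varepsilon_7$ and some standard probe of $u$ satisfies both $\mu:=u^T\hat Hu\ge\varepsilon_2$ and*
$$|v^T\hat Hv'-\mu\,(v^T\hat\Sigma u)(v'^T\hat\Sigma u)|\le\varepsilon_7\|v\|_{\hat\Sigma}\|v'\|_{\hat\Sigma}\quad\text{for all }\bar s\text{-sparse }v,v'.$$

Rounding $w_a$ toward zero gives $u\in\mathcal N$ with $\|u-w_a\|_\Sigma\le s/n^2\le\varepsilon_8$. By Lemma 5, one of its standard probes has $D_a\ge1/P_1$ and $|D_c|\le P_0\varepsilon_8$ for $c\ne a$. For this probe, $|\mu-D_a|\le P_0\sqrt{\varepsilon_8}$, so $u$ is kept.

Conversely, let $u$ be kept, and write $y=y(u)$. Taking $v=w_b$ and $v'=w_c$, we find that each of
$$\big|D_b\mathbf 1_{b=c}-\mu y_by_c\big|,\qquad\Big|\mu-\sum_cD_cy_c^2\Big|,\qquad\big|\|y\|_2^2-1\big|$$
is at most $P_0\varepsilon_7$.

Let $a$ maximize $|y_a|$. Since $|D_c|\le P_0|y_c|$ and $\mu\ge\varepsilon_2$, we have $|y_a|\ge1/P_2$. The bound for $b=a\ne c$ then gives $|y_c|\le P_2\varepsilon_7$, and hence $|D_c|\le P_2\varepsilon_7$, for $c\ne a$. It follows that $|\mu-D_ay_a^2|\le P_2\varepsilon_7$. Together with the bound for $b=c=a$, this gives $|1-y_a^4|\le P_2\varepsilon_7$.

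Thus $u$ is within $P_2\sqrt{\varepsilon_7}\le\varepsilon_6$ of $\pm w_a$ in the $\Sigma$-norm. Also $N(u)\le P_0$, because $\bar s\le k$. Choosing a maximal subfamily as in Step 3 gives (4). ∎

## 7. Proofs of the propositions

**Proof of Proposition 2.** Ordering the strong components topologically makes $W$ block triangular. So $W_{KK}A_{KK}=I$ for each component $K$. The rows $\alpha_j$ of $A_{KK}$ have norm at most 1 by (A1), and for $a\in K$,
$$e_a=\sum_{j\in K}W_{aj}\alpha_j.$$
This sum has at most $s_0$ nonzero terms, so $|W_{aj}|\ge1/s_0$ for some $j\in K$.

If $a$ and $b$ lie in different components, choose such entries $W_{aj}$ and $W_{bl}$. One of $W_{al}$ and $W_{bj}$ vanishes, so the minor has absolute value at least $s_0^{-2}$.

If $a$ and $b$ both lie in $K$, then
$$e_a\wedge e_b=\sum_{j<l}(W_{aj}W_{bl}-W_{al}W_{bj})\,\alpha_j\wedge\alpha_l .$$
The left side has norm 1, each $\alpha_j\wedge\alpha_l$ has norm at most 1, and at most $s_0^2$ coefficients are nonzero. One of them therefore has absolute value at least $s_0^{-2}$. ∎

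**Proof of Proposition 4.** Let $Y$ equal $2$ with probability $1/5$ and $-1/2$ otherwise. Let each $Z_a$ be distributed as $(Y+Y')/\sqrt2$, where $Y'$ is an independent standard Gaussian. Then $\kappa_3(Z_a)>1/2$ and $\mathbb E\exp(Z_a^2/16)<2$. By data processing, the Kullback–Leibler divergence between this law and its shift by $t$ is at most $t^2$.

For $b\in\mathbb R^{p-1}$ with $\|b\|_2\le1$, let $\mathbb P_b$ be the model
$$X_j=Z_j/2\quad(j<p),\qquad X_p=\sum_{j<p}b_jX_j+Z_p/2 .$$
It satisfies (A1)–(A3) with $\Gamma=4$, and $\mathrm{KL}(\mathbb P_b\,\|\,\mathbb P_{b'})\le\|b-b'\|_2^2$.

For (a), take $b=(\beta/2)e_j$ for $j<p$. These $p-1$ graphs are pairwise inequivalent. Fano's inequality bounds the average success probability by $(n\beta^2/2+\log2)/\log(p-1)$, which gives the claim.

For (b), the Gilbert–Varshamov bound gives at least $\max\{8,\exp(c\,d\log(p/d))\}$ subsets $S\subseteq[p-1]$ of size $d$ with pairwise symmetric differences at least $d/2$. Take $b=t\mathbf 1_S$, where $t^2=c'\log(p/d)/n$ and $c'$ is a small constant. Even up to row order and signs, the resulting matrices differ by at least $t\sqrt d$ in some row. Their $n$-sample divergences are at most $2c'd\log(p/d)$. Fano's inequality finishes the proof. ∎
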